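\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\setkomafont{title}{\normalfont\Large}
\title{A direct proof that smooth valuations on convex bodies are finite linear combinations of mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

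\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Knoerr's theorem that every smooth, translation invariant, $k$-homogeneous valuation on convex bodies in $\R^n$ is a linear combination of boundedly many mixed volumes in which $n-k-1$ arguments are fixed ellipsoids. The only input from valuation theory is McMullen's polynomial expansion. In particular, the argument does not use the Irreducibility Theorem, the Casselman--Wallach Theorem, or any earlier description of smooth valuations, and it contains a proof of McMullen's conjecture.
\end{abstract}

\section{Introduction}
Let $\K(\R^n)$ be the space of non-empty compact convex subsets of $\R^n$ with the Hausdorff metric. A \emph{valuation} is a function $\mu:\K(\R^n)\to\R$ that satisfies
\[
\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)
\]
whenever $K,L,K\cup L\in\K(\R^n)$. We write $\Val_k(\R^n)$ for the Banach space of continuous, translation invariant valuations that are homogeneous of degree $k$. Its norm is $\|\mu\|=\sup_{K\subset B_1(0)}|\mu(K)|$, and convergence in this norm is uniform convergence on compact subsets of $\K(\R^n)$. The basic examples are the mixed volumes $K\mapsto V(K[k],L_1,\dots,L_{n-k})$, where $[k]$ means that an argument is repeated $k$ times. McMullen \cite{McMullen80} conjectured that their span is dense. Alesker \cite{Alesker01} confirmed this through his Irreducibility Theorem: the even and the odd part of $\Val_k(\R^n)$ are irreducible under the action $[\pi(g)\mu](K)=\mu(g^{-1}K)$ of $\GL(n,\R)$.

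Knoerr later showed that the number of mixed volumes in the approximation can be kept bounded.

\begin{theorem}[Knoerr \cite{Knoerr23}]\label{thm:density}
Let $0\le k\le n-1$. Every $\mu\in\Val_k(\R^n)$ is a limit of valuations of the form \eqref{eq:main} below, hence of linear combinations of at most $2\binom{\binom{n+1}{2}+n-k-1}{n-k-1}$ mixed volumes.
\end{theorem}

A valuation $\mu\in\Val_k(\R^n)$ is \emph{smooth} if $g\mapsto\pi(g)\mu$ is a smooth map $\GL(n,\R)\to\Val_k(\R^n)$. Averaging $\pi(g)\mu$ against a smooth approximate identity shows that smooth valuations are dense. Theorem \ref{thm:density} is therefore a consequence of the following exact representation, which is the main result of \cite{Knoerr23}. It is reported there that van Handel independently noticed that finitely many mixed volumes suffice.

\begin{theorem}[Knoerr \cite{Knoerr23}]\label{thm:main}
Put $N=\binom{n+1}{2}+1$. There are ellipsoids $\E_1,\dots,\E_N$ with the following property. If $0\le k\le n-1$ and $\mu\in\Val_k(\R^n)$ is smooth, then there are smooth convex bodies $L_\alpha^\pm$ with strictly positive Gauss curvature such that
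\begin{equation}\label{eq:main}
\mu(K)=\sum_{\substack{\alpha\in\mathbb{N}^N\\|\alpha|=n-k-1}}\Big(V(K[k],L^+_\alpha,\E[\alpha])-V(K[k],L^-_\alpha,\E[\alpha])\Big)\quad\text{for all }K\in\K(\R^n),
\end{equation}
where $\E[\alpha]$ stands for $\E_1[\alpha_1],\dots,\E_N[\alpha_N]$. For each $\alpha$, either one of $L_\alpha^+$, $L_\alpha^-$ may be taken to be a ball. If $\mu$ is even, all bodies may in addition be taken origin symmetric.
\end{theorem}

The two proofs of Theorem \ref{thm:main} that we know of both start from a deep description of smooth valuations. The proof in \cite{Knoerr23} uses Alesker's expansion into a series of mixed volumes \cite{Alesker04}, which rests on the Irreducibility Theorem and the Casselman--Wallach Theorem. The more recent argument in \cite[Corollary 5.9]{Knoerr26} uses the representation by differential forms on the normal cycle. Alesker \cite{Alesker06} derived that representation from the same two theorems. Hofst\"atter and Knoerr \cite{HK} reproved it by localizing polynomial valuations and applying a Paley--Wiener--Schwartz theorem for valuations on convex functions \cite{Knoerr25}.

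In this article we prove Theorem \ref{thm:main} from the definition of smoothness. Apart from textbook facts on support functions, Sobolev spaces, and the cohomology of spheres, we use two classical results: McMullen's polynomial expansion and Peetre's characterization of differential operators. Both are stated in Section \ref{sec:prelim}.

The proof has three steps. First, the first variation of $\mu$ is a local operator in the support function, hence a differential operator. Continuity of $\mu$ forces its order in each argument to be less than four, and self-adjointness excludes order three. This gives $\mu(K)=\int h_K\,P(D^2h_K)$ with a polynomial $P$ of degree $k-1$. Second, translation invariance says that certain differential forms built from $P$ are exact on the sphere. One integration by parts then gives $\mu(K)=\int Q(D^2h_K)$, where $Q$ is a combination of $k\times k$ minors. Third, $Q$ is expanded pointwise in mixed discriminants involving the ellipsoids.

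Several ingredients come from earlier work. The multilinear functional attached to $\mu$ is due to Goodey and Weil \cite{GW}, and its locality to Alesker \cite[Proposition 3.3]{Alesker00}. Testing with rapidly oscillating functions is a standard device in the theory of null Lagrangians, see Ball, Currie, and Olver \cite{BCO}. The exact forms in the second step play the role that the Rumin differential has in the work of Bernig and Br\"ocker \cite{BB}, where a representing form is given in advance. The idea of the third step, to use ellipsoids whose Hessians span at every point, is that of \cite{Knoerr23}, and it is applied to differential forms in \cite{Knoerr26}. Our contribution is the direct route through the first two steps.

Section \ref{sec:prelim} fixes the notation and proves two elementary lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:questions} closes with two comments and a question.

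\section{Preliminaries}\label{sec:prelim}
Throughout this section $n\ge2$. For a Euclidean space $W$, let $\Sym^2W$ be the space of its self-adjoint endomorphisms. For $a,b\in W$ we put $a^2=aa^T$ and $a\odot b=ab^T+ba^T$. Thus $a\odot a=2a^2$, and the elements $a^2$ span $\Sym^2W$.

\subsection{Functions on the sphere and mixed volumes}
We denote by $\nabla$ and $\nabla^2$ the gradient and Hessian on $S^{n-1}$, and by $dx$ its volume form. All integrals are taken over $S^{n-1}$. The norm $\|f\|_{C^2}$ is the sum of the maxima of $|f|$, $|\nabla f|$, and the operator norm of $\nabla^2f$.

A function $f\in C^\infty(S^{n-1})$ is extended $1$-homogeneously to $\R^n$, and $\partial_if$ is the $i$-th partial derivative of the extension, restricted to $S^{n-1}$. The Hessian of the extension at $x\in S^{n-1}$ annihilates $x$, so we may view it as an element $D^2f(x)$ of $\Sym^2(x^\perp)$. We have
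\[
D^2f=\nabla^2f+f\Id,\qquad \nabla\partial_if=(D^2f)e_i.
\]
For $v\in\R^n$ let $\ell_v(x)=\langle v,x\rangle$, and let $\bar v=\nabla\ell_v(x)$ be the projection of $v$ to $x^\perp$. Since $D^2\ell_v=0$, the product rule gives
\begin{equation}\label{eq:leibniz}
D^2(\ell_vu)=\ell_v\nabla^2u+\bar v\odot\nabla u\quad\text{for }u\in C^\infty(S^{n-1}).
\end{equation}
In particular $D^2(\ell_a\ell_a)(x)=2a^2$ for $a\in x^\perp$, so $f\mapsto D^2f(x)$ maps onto $\Sym^2(x^\perp)$.

The following facts can be found in \cite[Sections 2.5, 3.4, and 5.3]{Schneider}. The support functions $h_K$ of smooth convex bodies with strictly positive Gauss curvature are exactly the $h\in C^\infty(S^{n-1})$ with $D^2h>0$. For example, $c+f$ is of this type if $f$ is smooth and $c>\|f\|_{C^2}$. Such bodies are dense in $\K(\R^n)$, and they satisfy
\begin{equation}\label{eq:mixedvolume}
V(K_1,\dots,K_n)=\frac1n\int h_{K_1}D_{n-1}(D^2h_{K_2},\dots,D^2h_{K_n})\,dx.
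\end{equation}
Here the mixed discriminant $D_d$ is the symmetric $d$-linear form with $D_d(H,\dots,H)=\det H$.

We will recognize differential operators by the following result.

\begin{theorem}[Peetre \cite{Peetre}]\label{thm:peetre}
Let $M$ be a compact manifold without boundary. If $A:C^\infty(M)\to C^\infty(M)$ is linear and $\supp Af\subset\supp f$ for all $f$, then $A$ is a differential operator of finite order with smooth coefficients.
\end{theorem}

\subsection{The polarization of a valuation}
\begin{theorem}[McMullen \cite{McMullen77}, see also {\cite[Section 6.3]{Schneider}}]\label{thm:mcmullen}
For $\mu\in\Val_k(\R^n)$, $k\ge1$, the function
\[
\bar\mu(K_1,\dots,K_k)=\frac1{k!}\sum_{\emptyset\ne I\subset\{1,\dots,k\}}(-1)^{k-|I|}\mu\Big(\sum_{i\in I}K_i\Big)
\]
is Minkowski additive and positively $1$-homogeneous in each argument, and $\bar\mu(K,\dots,K)=\mu(K)$.
\end{theorem}

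Hence $T_\mu(h_{K_1},\dots,h_{K_k}):=\bar\mu(K_1,\dots,K_k)$ extends uniquely to a symmetric $k$-linear form on differences of support functions. In particular, $T_\mu$ is defined on $C^\infty(S^{n-1})$. The next lemma goes back to \cite{GW,Alesker00}.

\begin{lemma}\label{lem:T}
The form $T_\mu$ on $C^\infty(S^{n-1})$ has the following properties.
\begin{enumerate}
\item $|T_\mu(f_1,\dots,f_k)|\le C_k\|\mu\|\prod_i\|f_i\|_{C^2}$, where $C_k$ depends only on $k$.
\item If each sequence $(f_{i,j})_j$ is bounded in $C^2$ and converges uniformly to $f_i\in C^\infty(S^{n-1})$, then $T_\mu(f_{1,j},\dots,f_{k,j})\to T_\mu(f_1,\dots,f_k)$.
\item $T_\mu$ vanishes if one argument is a linear function $\ell_v$.
\item $T_\mu$ vanishes if two arguments have disjoint supports.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $c>\max_i\|f_i\|_{C^2}$ and write $f_i=(c+f_i)-c$. This turns $T_\mu(f_1,\dots,f_k)$ into a signed sum of $2^k$ values of $\bar\mu$ at bodies contained in $B_{2c}(0)$. Normalizing $\|f_i\|_{C^2}=1$ and taking $c=2$ gives (a). In (b), one constant $c$ serves for all $j$, the bodies converge in the Hausdorff metric, and $\bar\mu$ is continuous. Part (c) follows from $\ell_v=h_{K+v}-h_K$ and translation invariance.

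For (d), let $f_1,f_2$ have disjoint supports. Writing $f_i=(f_i+\chi_i)-\chi_i$ with disjointly supported smooth functions $\chi_i\ge|f_i|$, we reduce to $f_1,f_2\ge0$. Let $D^2h>0$. For small $s,t\ge0$ there are bodies $K,L$ with $h_K=h+sf_1$ and $h_L=h+tf_2$. The minimum of these functions is the support function $h$, so $h_{K\cap L}=h$. Their maximum $h+sf_1+tf_2$ is the support function of the convex hull of $K\cup L$.

Let $y$ be a point of this hull. The set $\{x\in S^{n-1}:\ell_y(x)>h(x)\}$ is contained in $\supp f_1\cup\supp f_2$. It is the radial projection of a convex set, so it is connected and lies in one of the two supports. Thus $\ell_y\le h_K$ everywhere or $\ell_y\le h_L$ everywhere, that is, $y\in K\cup L$. Hence $K\cup L$ is convex. Comparing the coefficients of $st$ in $\mu(K\cup L)+\mu(K\cap L)=\mu(K)+\mu(L)$ gives
\[
T_\mu(f_1,f_2,h,\dots,h)=0.
\]
For any smooth $f$, this holds with $h=c+f$ for large $c$. Being polynomial in $c$, it also holds with $h=f$, and (d) follows by polarization.
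\end{proof}

\subsection{A lemma on mixed discriminants}
Let $W$ be a Euclidean space of dimension $d$ and let $0\le m\le d$. We identify a symmetric $m$-linear form $P$ on $\Sym^2W$ with the polynomial $P(H)=P(H,\dots,H)$. Let $\Rk_m(W)$ be the space of those $P$ that satisfy
\[
P(a^2,a^2,\cdot,\dots,\cdot)=0\quad\text{for all }a\in W,
\]
with no condition for $m\le1$. Equivalently, $t\mapsto P(H+ta^2)$ is affine for all $H$ and $a$. A determinant is affine in every direction of rank one. Therefore $\Rk_m(W)$ contains the minors $H\mapsto\det(\langle Ha_i,b_j\rangle)_{i,j=1}^m$ for $a_i,b_j\in W$. In particular $D_d\in\Rk_d(W)$, and so $\Rk_m(W)$ also contains the polynomials
\begin{equation}\label{eq:mixeddisc}
H\mapsto D_d(H[m],B_1,\dots,B_{d-m}),\qquad B_i\in\Sym^2W.
\end{equation}
The following lemma is classical in substance. Part (a) is a variant of Cayley's identity for symmetric determinants \cite{Garding}, and for (b) compare \cite{BCO}.

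\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item For $P\in\Rk_m(W)$ and $a_1,\dots,a_m\in W$,
\[
\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,P(a_1\odot a_{\sigma(1)},\dots,a_m\odot a_{\sigma(m)})=(m+1)!\,P(a_1^2,\dots,a_m^2).
\]
\item The polynomials \eqref{eq:mixeddisc} span $\Rk_m(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is clear for $m\le1$, so let $m\ge2$. For $z=a+sb+tc$, the coefficient of $st$ in $P(z^2,z^2,\dots)=0$ gives
\begin{equation}\label{eq:exchange}
P(a\odot b,a\odot c,\dots)=-P(a^2,b\odot c,\dots).
\end{equation}
Each $\sigma\in\mathfrak S_m$ arises from a unique $\rho\in\mathfrak S_{m-1}$, either by adding the fixed point $m$, or by inserting $m$ between $j$ and $\rho(j)$ for one of the $m-1$ indices $j$. In the first case the sign is unchanged and the new argument is $2a_m^2$. In the second case the sign changes, and by \eqref{eq:exchange} we may replace the arguments $a_j\odot a_m$, $a_m\odot a_{\rho(j)}$ by $a_j\odot a_{\rho(j)}$, $a_m^2$ at the cost of a second change of sign. The sum is therefore $2+(m-1)=m+1$ times the corresponding sum for $P(\cdot,\dots,\cdot,a_m^2)\in\Rk_{m-1}(W)$, and we conclude by induction.

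(b) The trace form on $\Sym^2W$ induces a scalar product on symmetric $m$-linear forms, for which the product of $P$ with the polynomial $H\mapsto\prod_i\tr(B_iH)$ equals $P(B_1,\dots,B_m)$. The left hand side in (a) is then the scalar product of $P$ with
\[
G_a(H)=\det(2\langle Ha_i,a_j\rangle)_{i,j=1}^m.
\]
By (a), an element of $\Rk_m(W)$ that is orthogonal to all $G_a$ vanishes. Since $G_a\in\Rk_m(W)$, these polynomials span $\Rk_m(W)$. If $G_a\ne0$, then $a_1,\dots,a_m$ span an $m$-dimensional subspace $U$. Let $B$ be the orthogonal projection onto $U^\perp$. Both $G_a(H)$ and $D_d(H[m],B[d-m])$ are positive constant multiples of the determinant of the quadratic form $H$ restricted to $U$, which proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
For $k=0$ the valuation is constant, and balls $L_\alpha^\pm$ of suitable radii satisfy \eqref{eq:main} for any choice of ellipsoids. From now on let $1\le k\le n-1$, let $\mu\in\Val_k(\R^n)$ be smooth, and put $T=T_\mu$. The spaces $\Rk_m(x^\perp)$, $x\in S^{n-1}$, form a smooth Euclidean vector bundle $\Rk_m$, which is trivialized by local orthonormal frames of the sphere.

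The smoothness of $\mu$ enters only through the following lemma.

\begin{lemma}\label{lem:density}
For $f_2,\dots,f_k\in C^\infty(S^{n-1})$ there is a unique $E(f_2,\dots,f_k)\in C^\infty(S^{n-1})$ with
\[
T(f_1,\dots,f_k)=\int f_1\,E(f_2,\dots,f_k)\,dx\quad\text{for all }f_1\in C^\infty(S^{n-1}).
\]
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the span of the functionals $T_\nu(\cdot,f_2,\dots,f_k)$, where $\nu\in\Val_k(\R^n)$ and $f_2,\dots,f_k$ are smooth. By Lemma \ref{lem:T}(a) these are distributions of order at most $2$. Hence $\mathcal U$ is contained in one Sobolev space $H^{-s}(S^{n-1})$.

For a skew-symmetric matrix $X$ put $Xf=\frac{d}{dt}\big|_0f\circ e^{tX}$ and $X\nu=\frac{d}{dt}\big|_0\pi(e^{tX})\nu$. The valuation $X\nu$ is again smooth. For $g\in\SO(n)$ we have $T_{\pi(g)\nu}(f_1,\dots,f_k)=T_\nu(f_1\circ g,\dots,f_k\circ g)$. Lemma \ref{lem:T}(a) allows us to differentiate this identity, which gives
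\[
T_\nu(Xf_1,f_2,\dots,f_k)=T_{X\nu}(f_1,\dots,f_k)-\sum_{i=2}^kT_\nu(f_1,\dots,Xf_i,\dots,f_k).
\]
So $\mathcal U$ is stable under the vector fields $X$. The spherical Laplacian $\Delta$ is a sum of squares of such fields, so $(1-\Delta)^ju\in\mathcal U\subset H^{-s}$ for all $u\in\mathcal U$ and $j\in\mathbb N$. Thus $u\in H^{2j-s}$ for all $j$, and $u$ is smooth.
\end{proof}

The map $E$ is multilinear and symmetric. We show next that it depends only on the Hessians of its arguments.

\begin{proposition}\label{prop:P}
There is a smooth section $P$ of $\Rk_{k-1}$ such that for all $f_1,\dots,f_k\in C^\infty(S^{n-1})$,
\[
T(f_1,\dots,f_k)=\int f_1\,P(D^2f_2,\dots,D^2f_k)\,dx.
\]
\end{proposition}
\begin{proof}
For $k=1$ this is Lemma \ref{lem:density}. Let $k\ge2$, fix $f_3,\dots,f_k$, and extend $T$ multilinearly to complex-valued functions. For real $\phi,\psi\in C^\infty(S^{n-1})$, the functions $\lambda^{-2}\phi e^{-\ii\lambda\psi}$ and $\lambda^{-2}e^{\ii\lambda\psi}$ stay bounded in $C^2$ and tend to $0$ uniformly as $\lambda\to\infty$. By Lemma \ref{lem:T}(b),
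\begin{equation}\label{eq:oscillation}
\lim_{\lambda\to\infty}\lambda^{-4}\,T(\phi e^{-\ii\lambda\psi},e^{\ii\lambda\psi},f_3,\dots,f_k)=0.
\end{equation}

Put $Af=E(f,f_3,\dots,f_k)$. Lemma \ref{lem:T}(d) shows that $\supp Af\subset\supp f$, so $A$ is a differential operator by Theorem \ref{thm:peetre}. We claim that its order is at most $2$. Suppose that $A\neq0$, and let $r$ be its order and $p\not\equiv0$ its principal symbol, so that $e^{-\ii\lambda\psi}Ae^{\ii\lambda\psi}=(\ii\lambda)^rp(d\psi)+O(\lambda^{r-1})$ uniformly. Then
\[
\lim_{\lambda\to\infty}\lambda^{-r}\,T(\phi e^{-\ii\lambda\psi},e^{\ii\lambda\psi},f_3,\dots,f_k)=\ii^r\int\phi\,p(d\psi)\,dx.
\]
This limit is non-zero if we choose $\psi$ with $p(d\psi)\not\equiv0$ and $\phi=p(d\psi)$. Hence $r\le3$ by \eqref{eq:oscillation}. Since $T$ is symmetric, $A$ equals its formal transpose, whose principal symbol is $(-1)^rp$. So $r$ is even, and the claim follows.

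Suppose now that $D^2f(x)=0$, and let $v$ be the Euclidean gradient at $x$ of the extension of $f$. By homogeneity $f(x)=\ell_v(x)$, so $f-\ell_v$ vanishes at $x$ together with its first and second derivatives. As $A\ell_v=0$ by Lemma \ref{lem:T}(c), we get $Af(x)=A(f-\ell_v)(x)=0$. The same applies to every argument of $E$. Since $f\mapsto D^2f(x)$ is onto, there is a unique symmetric multilinear form $P_x$ on $\Sym^2(x^\perp)$ with
\[
E(f_2,\dots,f_k)(x)=P_x(D^2f_2(x),\dots,D^2f_k(x)).
\]
Near any point, the bundle $\Sym^2(TS^{n-1})$ has a frame consisting of Hessians $D^2f$, and the values of $P$ on such a frame are smooth functions. Thus $P$ is smooth.

It remains to check that $P_x\in\Rk_{k-1}(x^\perp)$ if $k\ge3$. We have $\lambda^{-2}D^2e^{\pm\ii\lambda\psi}=-e^{\pm\ii\lambda\psi}(\nabla\psi)^2+O(\lambda^{-1})$. Taking $\phi=1$ in \eqref{eq:oscillation} and moving $f_3$ to the first place, we obtain
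\[
\int f_3\,P\big((\nabla\psi)^2,(\nabla\psi)^2,D^2f_4,\dots,D^2f_k\big)\,dx=0.
\]
As $\psi,f_3,\dots,f_k$ are arbitrary, $P_x(a^2,a^2,\cdot,\dots,\cdot)=0$ for all $a\in x^\perp$.
\end{proof}

We now use translation invariance a second time, in order to remove the undifferentiated factor $f_1$.

\begin{proposition}\label{prop:Q}
There is a smooth section $Q$ of $\Rk_k$ such that for all $h\in C^\infty(S^{n-1})$,
\[
T(h,\dots,h)=\int Q(D^2h)\,dx.
\]
\end{proposition}
\begin{proof}
For $v=(v_1,\dots,v_k)\in(\R^n)^k$, $x\in S^{n-1}$, and $\xi_2,\dots,\xi_k\in x^\perp$ put
\[
Z_v(\xi_2,\dots,\xi_k)=\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,\langle v_{\sigma(1)},x\rangle\,P_x(\bar v_{\sigma(2)}\odot\xi_2,\dots,\bar v_{\sigma(k)}\odot\xi_k).
\]
Since $P_x$ is symmetric, $Z_v$ is alternating in $\xi_2,\dots,\xi_k$. Hence there is a unique smooth $(n-k)$-form $\tau_v$ on $S^{n-1}$ such that
\[
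Z_v(\nabla u_2,\dots,\nabla u_k)\,dx=du_2\wedge\dots\wedge du_k\wedge\tau_v\quad\text{for all }u_j\in C^\infty(S^{n-1}).
\]

\emph{Step 1: The form $\tau_v$ is exact.} For $u_1,\dots,u_k\in C^\infty(S^{n-1})$ we have
\begin{equation}\label{eq:cocycle}
\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,T(\ell_{v_{\sigma(1)}}u_1,\dots,\ell_{v_{\sigma(k)}}u_k)=\int u_1\,du_2\wedge\dots\wedge du_k\wedge\tau_v.
\end{equation}
To see this, expand the left hand side using Proposition \ref{prop:P} and \eqref{eq:leibniz}. A term that contains $\nabla^2u_j$ for some $j\ge2$ depends on $v_{\sigma(1)}$ and $v_{\sigma(j)}$ only through the symmetric factor $\ell_{v_{\sigma(1)}}\ell_{v_{\sigma(j)}}$, so it cancels in the alternating sum. The remaining integrand is $u_1Z_v(\nabla u_2,\dots,\nabla u_k)$.

For $u_1=1$, the left hand side of \eqref{eq:cocycle} vanishes by Lemma \ref{lem:T}(c). If $k=1$, this says that the top-degree form $\tau_v$ has integral zero, so it is exact. If $k\ge2$, Stokes' theorem gives $\int u_2\,du_3\wedge\dots\wedge du_k\wedge d\tau_v=0$ for all $u_2,\dots,u_k$, so $d\tau_v=0$. In this case $0<n-k<n-1$, and the de Rham cohomology of $S^{n-1}$ vanishes in degree $n-k$. In both cases we can write $\tau_v=(-1)^kd\omega_v$ with a smooth form $\omega_v$. By Stokes' theorem,
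\begin{equation}\label{eq:stokes}
\int u_1\,Z_v(\nabla u_2,\dots,\nabla u_k)\,dx=\int du_1\wedge\dots\wedge du_k\wedge\omega_v.
\end{equation}

\emph{Step 2: Recovering $P$ from $Z$.} For $I=(i_1,\dots,i_k)\in\{1,\dots,n\}^k$, let $Z_I$ and $\omega_I$ correspond to $v=(e_{i_1},\dots,e_{i_k})$. We claim that
\begin{equation}\label{eq:trace}
\sum_I\partial_{i_1}h\;Z_I(\nabla\partial_{i_2}h,\dots,\nabla\partial_{i_k}h)=k!\,h\,P(D^2h).
\end{equation}
Fix $x$ and put $H=D^2h(x)$. The sum over each index $i_j$ is the trace of a bilinear form on $\R^n$, so the left hand side does not depend on the orthonormal basis $e_1,\dots,e_n$. We may thus assume that $e_n=x$ and $He_i=\lambda_ie_i$, where $\lambda_n=0$. Then $\nabla\partial_ih(x)=\lambda_ie_i$, so only terms with $i_2,\dots,i_k<n$ contribute. For these, the factor $\langle e_{i_{\sigma(1)}},x\rangle$ in $Z_I$ vanishes unless $\sigma(1)=1$ and $i_1=n$. Moreover, $\partial_nh(x)=h(x)$ by homogeneity. By Lemma \ref{lem:algebra}(a) with $m=k-1$, the left hand side of \eqref{eq:trace} equals
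\[
k!\,h(x)\sum_{i_2,\dots,i_k<n}\lambda_{i_2}\cdots\lambda_{i_k}P_x(e_{i_2}^2,\dots,e_{i_k}^2)=k!\,h(x)P_x(H).
\]

\emph{Step 3: Integration.} Proposition \ref{prop:P}, \eqref{eq:trace}, and \eqref{eq:stokes} give
\begin{equation}\label{eq:forms}
T(h,\dots,h)=\frac1{k!}\sum_I\int d(\partial_{i_1}h)\wedge\dots\wedge d(\partial_{i_k}h)\wedge\omega_I.
\end{equation}
Since $d(\partial_ih)=\langle(D^2h)\bar e_i,\cdot\rangle$, the right hand side is $\int Q(D^2h)\,dx$, where $Q$ is defined by
\[
Q_x(H)\,dx=\frac1{k!}\sum_I\langle H\bar e_{i_1},\cdot\rangle\wedge\dots\wedge\langle H\bar e_{i_k},\cdot\rangle\wedge\omega_I|_x,\qquad H\in\Sym^2(x^\perp).
\]
In a local orthonormal frame, this is a linear combination of $k\times k$ minors of $H$ with smooth coefficients. Hence $Q$ is a smooth section of $\Rk_k$.
\end{proof}

Finally, let $\E_1,\dots,\E_N$ be the ellipsoids with support functions $\sqrt{|x|^2+\langle v,x\rangle^2}$, where $v=0$ or $v=e_i+e_j$, $1\le i\le j\le n$.

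\begin{lemma}\label{lem:ellipsoids}
For every $x\in S^{n-1}$, the Hessians $D^2h_{\E_1}(x),\dots,D^2h_{\E_N}(x)$ span $\Sym^2(x^\perp)$.
\end{lemma}
\begin{proof}
Differentiating $h^2=|x|^2+\langle v,x\rangle^2$ twice in directions orthogonal to $x\in S^{n-1}$ gives
\[
h\,D^2h=\Id+\bar v^2-h^{-2}\langle v,x\rangle^2\,\bar v^2=\Id+h^{-2}\,\bar v^2.
\]
So the span contains $\Id$, and hence $\bar v^2$ for all $v=e_i+e_j$. The matrices $(e_i+e_j)^2$, $i\le j$, span $\Sym^2\R^n$, so their compressions $\bar v^2$ to $x^\perp$ span $\Sym^2(x^\perp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\alpha\in\mathbb N^N$ with $|\alpha|=n-k-1$, consider the smooth section
\[
M_\alpha(H)=\frac1nD_{n-1}\big(H[k],D^2h_{\E_1}[\alpha_1],\dots,D^2h_{\E_N}[\alpha_N]\big)
\]
of $\Rk_k$. By Lemmas \ref{lem:algebra}(b) and \ref{lem:ellipsoids}, these sections span every fiber. In other words, the map $M:(c_\alpha)_\alpha\mapsto\sum_\alpha c_\alpha M_\alpha$ from a trivial bundle to $\Rk_k$ is onto, so it has the smooth right inverse $M^*(MM^*)^{-1}$. Applying this inverse to the section $Q$ from Proposition \ref{prop:Q}, we find $g_\alpha\in C^\infty(S^{n-1})$ with $Q=\sum_\alpha g_\alpha M_\alpha$. Thus
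\begin{equation}\label{eq:galpha}
\mu(K)=\sum_\alpha\int g_\alpha\,M_\alpha(D^2h_K)\,dx
\end{equation}
for all smooth $K$ with strictly positive Gauss curvature. The ellipsoids are origin symmetric, so replacing $K$ by $-K$ on the right hand side amounts to replacing $g_\alpha(x)$ by $g_\alpha(-x)$. If $\mu$ is even, we may therefore replace each $g_\alpha$ by its even part.

Choose $c>\max_\alpha\|g_\alpha\|_{C^2}$. Let $L^+_\alpha,L_\alpha^-$ be the bodies with support functions $c+g_\alpha,\,c$, or alternatively $c,\,c-g_\alpha$. They are smooth with strictly positive Gauss curvature, one of them is a ball, and both are origin symmetric if $g_\alpha$ is even. Since $g_\alpha=h_{L^+_\alpha}-h_{L^-_\alpha}$, formula \eqref{eq:mixedvolume} turns \eqref{eq:galpha} into \eqref{eq:main}. This proves \eqref{eq:main} on a dense set of bodies $K$, and by continuity on all of $\K(\R^n)$.
\end{proof}

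\section{Comments and questions}\label{sec:questions}
Lemma \ref{lem:density} uses only rotations. The proof therefore gives \eqref{eq:main} whenever $g\mapsto\pi(g)\mu$ is smooth on $\SO(n)$.

For a smooth body $K$ with strictly positive Gauss curvature, the normal cycle is the set of points $(y,x)\in\R^n\times S^{n-1}$ with $y_i=\partial_ih_K(x)$. Equation \eqref{eq:forms} thus expresses $\mu(K)$ as the integral of the translation invariant form $\frac1{k!}\sum_Idy_{i_1}\wedge\dots\wedge dy_{i_k}\wedge\omega_I$ over the normal cycle. So the description of smooth valuations from \cite{Alesker06,HK}, which is the starting point in \cite{Knoerr26}, is obtained here along the way.

The Irreducibility Theorem itself is not reproved above. In \cite{HK} it is deduced from the normal cycle representation by an extensive computation with highest weight vectors.

\begin{question}
Can the Irreducibility Theorem be derived from Proposition \ref{prop:P} without computing the action of $\mathfrak{sl}(n)$ on the individual $\SO(n)$-types?
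\end{question}

\end{document}
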